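# Exponential decay in the mapping class group via Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maher proved that a non-elementary, finitely supported random walk on a mapping class group has bounded translation length on the curve complex with exponentially small probability. We give a short proof. One application of the Cauchy–Schwarz inequality shows that a power of the Markov operator contracts an isometry-invariant norm. The theorem follows by applying this to the two halves of the walk. The proof needs no assumption on the size of the steps.

## 1. Introduction

Let a countable group $G$ act by isometries on a metric space $(X,d)$ with basepoint $o$. For $x\in X$ and $g\in G$, write
$$|x|=d(o,x),\qquad |g|=d(o,go),\qquad \tau(g)=\lim_{k\to\infty}|g^k|/k .$$
Given a probability measure $\mu$ on $G$, let $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$.

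Let $\Sigma$ be an oriented surface of finite type that is not a sphere with at most four punctures or a torus with at most one. A subgroup of $\mathrm{Mod}(\Sigma)$ is *non-elementary* if it contains two pseudo-Anosov elements with different fixed point sets in Thurston's boundary $\mathcal{PML}$.

**Theorem A.** *Let $\mu$ be a probability measure on $\mathrm{Mod}(\Sigma)$ whose support generates a non-elementary subgroup, and let $\tau$ denote translation length on the curve graph. There are $C>0$ and $0<c<1$ such that*
$$\mathbb P\big(\tau(w_n)\le t\big)\le C\,e^{t/2}\,c^{\,n}\qquad\text{for all } n\ge1,\ t\ge 0. \tag{$*$}$$

For finitely supported $\mu$ and fixed $t$, this is Maher's theorem [M2, Theorem 1.1]. The bound also gives exponential decay when $t$ is a small multiple of $n$. We deduce it from a general statement, whose terms are recalled in §2.

**Theorem B.** *If $X$ is Gromov hyperbolic and the semigroup generated by $\operatorname{supp}\mu$ contains two independent loxodromic elements, then $(*)$ holds for some $C>0$ and $0<c<1$.*

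### Previous results

Rivin [R] and Kowalski [Ko] proved that random mapping classes are pseudo-Anosov outside an exponentially small event, for subgroups with large symplectic image. Maher treated all non-elementary subgroups, first without a rate [M1] and then with an exponential rate [M2]. There are three main approaches to the general exponential estimates.

1. **Harmonic measure.** Maher's proof uses convergence to the boundary, exponential decay of the measure of shadows, concentration inequalities, and bounds on conjugator length. Maher and Tiozzo [MT] extended the result to boundedly supported walks on hyperbolic spaces. Sunderland [S] obtained the corresponding bound for $|w_n|$ under an exponential moment assumption.

2. **Deviation inequalities.** Boulanger, Mathieu, Sert and Sisto [BMSS] replaced boundary theory by Schottky sets. They proved a large deviation principle for $|w_n|$ under an exponential moment assumption, and deduced one for $\tau(w_n)$ when the support is bounded.

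3. **Pivoting.** Gouëzel [G] proved exponential bounds for $|w_n|$ with no moment assumption. Baik, Choi and Kim [BCK] used pivoting to control translation length. These methods give Theorem B; see Choi [C1, C2].

The most elementary route I know is the third. Starting from a Schottky set, one defines pivotal times inductively and partitions the trajectories into classes on which the pivotal choices are independent. One then estimates how many pivots a step can destroy, and compares the number of pivots with a sum of independent variables. A further argument passes from displacement to translation length.

### What is new

The contribution is the proof. It keeps the two standard geometric lemmas that pivoting also needs, and proves them in §2. Everything after that point is replaced by one pointwise inequality (Lemma 4), its iteration, and a union bound over two events. There are no pivotal times, backtracking estimates or large deviation theorems. No estimate for $|w_n|$ is needed beforehand. The method does not recover the sharp linear threshold given by the drift, as [BMSS] and [G] do.

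The model for Lemma 4 is Powers' averaging argument [P], which yields Kesten's spectral gap on $\ell^2$ of a free group. As Gouëzel points out, the usual deduction of linear escape from that gap breaks down for non-proper spaces such as the curve graph. The new step is to replace $\ell^2$ by a norm built from the geometry of *pairs* of points. The use of a Schottky set, and the splitting of a convolution power into a Schottky part and a remainder, come from [BMSS] and [G].

Maher's introduction makes the standing assumption that the *semigroup* generated by $\operatorname{supp}\mu$ contains a non-elementary subgroup. Under that assumption, the proof is complete at the end of §4. His theorem as worded mentions only the generated *group*, and §5 shows that this weaker hypothesis suffices.

## 2. Two standard lemmas

The Gromov product is $(x\cdot y)_z=\frac12\big(d(x,z)+d(y,z)-d(x,y)\big)$. The space $X$ is *Gromov hyperbolic* if, for some $\delta\ge0$ and all $x,y,z,w\in X$,
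$$(x\cdot z)_w\ge\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta. \tag{1}$$
An isometry $g$ is *loxodromic* if $\tau(g)>0$. We use two textbook facts about the Gromov boundary $\partial X$; see [DSU, Chapters 3 and 6].

- A loxodromic $g$ has two fixed points $g^\pm\in\partial X$, and $g^{\pm k}x\to g^\pm$ as $k\to\infty$ for every $x\in X$. No nonzero power of $g$ fixes any other boundary point.
- If $x_k$ and $y_k$ converge to different boundary points, then $(x_k\cdot y_k)_o$ is bounded.

Two loxodromics are *independent* if their fixed point sets are disjoint.

**Lemma 1 (broken lines).** *Given $x_0,\dots,x_k\in X$, put $\ell_i=d(x_{i-1},x_i)$ and $p_i=(x_{i-1}\cdot x_{i+1})_{x_i}$. If $p_{i-1}+p_i+2\delta<\ell_i$ for $1<i<k$, then*
$$d(x_0,x_k)\ge\sum_{i=1}^k\ell_i-2\sum_{i=1}^{k-1}(p_i+\delta).$$

*Proof.* Put $q_i=(x_0\cdot x_{i+1})_{x_i}$, so that $d(x_0,x_{i+1})=d(x_0,x_i)+\ell_{i+1}-2q_i$. It suffices to show $q_i\le p_i+\delta$. We have $q_1=p_1$. If $q_{i-1}\le p_{i-1}+\delta$, then
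$$(x_{i-1}\cdot x_0)_{x_i}=\ell_i-q_{i-1}>p_i+\delta .$$
By (1), $\min\{(x_{i-1}\cdot x_0)_{x_i},\,q_i\}\le p_i+\delta$. Hence $q_i\le p_i+\delta$. ∎

**Corollary 2.** *For all $a,b\in G$,*
$$\tau(ab)\ge|ab|+|ba|-2\max\{|a|,|b|\}-4\delta .$$

*Proof.* Call the right side $R$. We may assume $R>0$. Along the sequence $o,\ ao,\ abo,\ abao,\dots$ the lengths alternate between $|a|$ and $|b|$. The Gromov products alternate between $p=\frac12(|a|+|b|-|ab|)$ and $p'=\frac12(|a|+|b|-|ba|)$. Since $p+p'+2\delta=\min\{|a|,|b|\}-R/2$, Lemma 1 applies and gives
$$|(ab)^k|\ge k\big(|a|+|b|-2(p+p'+2\delta)\big)\ge kR. \qquad ∎$$

**Lemma 3 (Schottky sets).** *Let $u,v$ be independent loxodromics and let $N\ge2$. For large $k$, the elements $s_i=u^iv^ku^{N-i}$, $1\le i\le N$, are distinct and have the following property. There are pairwise disjoint sets $U_1,\dots,U_N\subset X$ and pairwise disjoint sets $V_1,\dots,V_N\subset X$ such that*
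$$d(x,s_iy)\ge|x|+|y|+1\qquad\text{whenever } x\notin U_i,\ y\notin V_i. \tag{2}$$

*Proof.* As $k\to\infty$, we have $s_io\to u^iv^+$ and $s_i^{-1}o\to u^{i-N}v^-$. No nonzero power of $u$ fixes $v^+$ or $v^-$, so the $N$ limits in each list are distinct. Thus there is $L\ge0$, independent of $k$, such that $(s_io\cdot s_jo)_o\le L$ and $(s_i^{-1}o\cdot s_j^{-1}o)_o\le L$ for $i\ne j$. Put
$$U_i=\{x:(x\cdot s_io)_o>L+\delta\},\qquad V_i=\{y:(y\cdot s_i^{-1}o)_o>L+\delta\}.$$
Each family is pairwise disjoint by (1).

Take $k$ so large that the $s_i$ are distinct and $|s_i|\ge4L+8\delta+1$ for all $i$. If $x\notin U_i$ and $y\notin V_i$, both Gromov products along the broken line $x,\ o,\ s_io,\ s_iy$ are at most $L+\delta$. Lemma 1 gives $d(x,s_iy)\ge|x|+|s_i|+|y|-4L-8\delta$, which implies (2). ∎

## 3. The contraction

Assume the hypothesis of Theorem B. Apply Lemma 3 with $N=40$ to two independent loxodromics in the semigroup generated by $\operatorname{supp}\mu$, and let $\sigma$ be the uniform measure on $s_1,\dots,s_N$. Each $s_i$ is a product of $N$ copies of $u$ and $k$ copies of $v$, so all of them lie in the support of a single convolution power $\mu^{*m}$. Therefore
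$$\mu^{*m}=\varepsilon\sigma+(1-\varepsilon)\mu' \tag{3}$$
for some $0<\varepsilon<1$ and some probability measure $\mu'$.

Let $G$ act diagonally on $X^2$. For pairs $\xi=(x,x')$ and $\eta=(y,y')$, define
$$D(\xi,\eta)=d(x,y)+d(x',y')-d(x,x')-d(y,y'),\qquad K_\xi(\eta)=\min\{1,e^{-D(\xi,\eta)}\}.$$
For disjoint segments $[x,x']$ and $[y,y']$ in a tree, $D$ is twice the distance between them.

For $\varphi:X^2\to[0,\infty)$, define
$$\|\varphi\|=\inf\Big\{\sum_jc_j\ :\ \varphi\le\sum_jc_jK_{\xi_j}\ \text{on } X^2\Big\}\in[0,\infty],$$
where the infimum is over countable families with $c_j\ge0$ and $\xi_j\in X^2$. This functional is monotone, positively homogeneous and countably subadditive. It also satisfies
$$\|K_\xi\|\le1,\qquad \sup\varphi\le\|\varphi\|,\qquad \|\varphi\circ g\|=\|\varphi\| .$$
The second property holds because $K_\xi\le1$, and the third because $K_\xi\circ g=K_{g^{-1}\xi}$.

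For a probability measure $\nu$ on $G$ and a function $f:X^2\to[0,1]$, put $P_\nu f=\sum_g\nu(g)\,f\circ g$. Convexity gives $(P_\nu f)^2\le\sum_g\nu(g)\,f^2\circ g$, so
$$\|(P_\nu f)^2\|\le\|f^2\|\qquad\text{for every }\nu. \tag{4}$$
For $\nu=\sigma$ there is a definite gain.

**Lemma 4.** *For every $f:X^2\to[0,1]$, we have $\|(P_\sigma f)^2\|\le\frac12\|f^2\|$.*

*Proof.* For $\xi=(x,x')$, let $I(\xi)$ be the set of $i$ such that $U_i$ contains $x$ or $x'$. For $\eta=(y,y')$, let $J(\eta)$ be the set of $i$ such that $V_i$ contains $y$ or $y'$. Each of these sets has at most two elements.

Put $\omega=(o,o)$, and note that $D(\xi,\omega)\ge0$ and $D(\omega,\eta)\ge0$ by the triangle inequality. If $i\notin I(\xi)\cup J(\eta)$, two applications of (2) give $D(\xi,s_i\eta)\ge D(\xi,\omega)+D(\omega,\eta)+2$. Hence
$$K_\xi(s_i\eta)\le e^{-2}K_\omega(\eta)\qquad\text{for } i\notin I(\xi)\cup J(\eta). \tag{5}$$

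Split the sum defining $P_\sigma f(\eta)$ according to $J(\eta)$. By Cauchy–Schwarz,
$$\big(P_\sigma f(\eta)\big)^2\le\frac2{N^2}\Big(\sum_{i\in J(\eta)}f(s_i\eta)\Big)^2+\frac2{N^2}\Big(\sum_{i\notin J(\eta)}f(s_i\eta)\Big)^2\le T(f^2)(\eta),$$
where $T$ is the positive linear operator
$$T\varphi(\eta)=\frac4{N^2}\sum_{i=1}^N\varphi(s_i\eta)+\frac2N\sum_{i\notin J(\eta)}\varphi(s_i\eta).$$
By (5), for every $\xi$,
$$TK_\xi\le\frac4{N^2}\sum_{i=1}^NK_{s_i^{-1}\xi}+\frac2N\sum_{i\in I(\xi)}K_{s_i^{-1}\xi}+2e^{-2}K_\omega .$$
Adding the coefficients gives $\|TK_\xi\|\le\frac4N+\frac4N+2e^{-2}<\frac12$.

Now suppose $f^2\le\sum_jc_jK_{\xi_j}$. Then $(P_\sigma f)^2\le\sum_jc_j\,TK_{\xi_j}$, so $\|(P_\sigma f)^2\|\le\frac12\sum_jc_j$. Take the infimum. ∎

The reason for squaring is visible in the first term of $T$. The indices in $J(\eta)$ vary with $\eta$, so we must pay for all $N$ of them. After squaring, each costs only $4/N^2$.

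## 4. Proof of the theorems

*Proof of Theorem B.* By (3) and convexity,
$$(P_\mu^mf)^2\le\varepsilon(P_\sigma f)^2+(1-\varepsilon)(P_{\mu'}f)^2 .$$
Lemma 4 and (4) give $\|(P_\mu^mf)^2\|\le\rho^2\|f^2\|$, where $\rho=\sqrt{1-\varepsilon/2}<1$. Iterate this starting from $f=\sqrt{K_\xi}$, using (4) for the leftover steps. For all $\xi$, $\eta$ and $n\ge0$, we get
$$\mathbb E\sqrt{K_\xi(w_n\eta)}=P_\mu^nf(\eta)\le\|(P_\mu^nf)^2\|^{1/2}\le\rho^{\lfloor n/m\rfloor}.$$
By Markov's inequality, for $t\ge0$,
$$\mathbb P\big(D(\xi,w_n\eta)\le t\big)\le e^{t/2}\rho^{\lfloor n/m\rfloor}. \tag{6}$$
For any fixed $h\in G$, take $\xi=(h^{-1}o,o)$ and $\eta=(o,ho)$. Then (6) reads
$$\mathbb P\big(|hw_n|+|w_nh|-2|h|\le t\big)\le e^{t/2}\rho^{\lfloor n/m\rfloor}. \tag{7}$$

Write $w_n=ab$, where $a$ is the product of the first $\lfloor n/2\rfloor$ steps and $b$ is the product of the rest. If $\tau(w_n)\le t$, then Corollary 2 gives
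$$|ab|+|ba|-2|a|\le t+4\delta\qquad\text{or}\qquad|ab|+|ba|-2|b|\le t+4\delta .$$
Since $a$ and $b$ are independent, (7) bounds the probability of the first event conditionally on $a$, and of the second conditionally on $b$. Therefore
$$\mathbb P\big(\tau(w_n)\le t\big)\le2e^{2\delta}\,e^{t/2}\,\rho^{\lfloor n/(2m)\rfloor}.$$
This proves $(*)$ with $c=\rho^{1/(2m)}$ and $C=2e^{2\delta}/\rho$. ∎

Taking $\xi=\eta=(o,o)$ in (6) also recovers linear escape with exponential decay and no moment assumption, as in [G, Theorem 1.1].

*Proof of Theorem A.* Let $X$ be the curve graph of $\Sigma$, and let $o$ be a curve. We use two standard facts.

- **(F1)** The graph $X$ is Gromov hyperbolic, and a mapping class is loxodromic if and only if it is pseudo-Anosov [MM].
- **(F2)** Two pseudo-Anosov elements have equal or disjoint fixed point sets in $\mathcal{PML}$ [MP]. Their fixed point sets in $\partial X$ are correspondingly equal or disjoint. This follows from the identification of $\partial X$ with the space of minimal filling laminations [Kl] and the unique ergodicity of pseudo-Anosov laminations [FLP].

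Thus a non-elementary subgroup contains two independent loxodromics. Under Maher's standing assumption, these lie in the semigroup generated by $\operatorname{supp}\mu$, and Theorem B applies. If only the generated group is assumed non-elementary, Theorem B applies by Proposition 5 below. ∎

## 5. From the group to the semigroup

This section is needed only for the weaker reading of the hypothesis. It is independent of §3 and of Theorem B.

**Proposition 5.** *Let $\mu$ be a probability measure on $\mathrm{Mod}(\Sigma)$. Let $\Gamma$ be the semigroup and $H$ the group generated by its support. If $H$ is non-elementary, then $\Gamma$ contains two independent loxodromics for the action on the curve graph.*

We use the following basic facts about measured laminations and their intersection number $\iota$; see [FLP] and [CB]. Call $\lambda$ *filling* if $\iota(\lambda,\gamma)>0$ for every curve $\gamma$.

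- **(L1)** The space $\mathcal{PML}$ is compact and metrizable, it contains the curves, and $\mathrm{Mod}(\Sigma)$ acts on it by homeomorphisms. The condition $\iota(\lambda,\lambda')=0$ is closed.
- **(L2)** If $\lambda$ is filling and $\iota(\lambda,\lambda')=0$, then $\lambda'$ has the same support as $\lambda$, and so is filling.
- **(L3)** If $\lambda$ is not filling, let $Z(\lambda)$ be the set of curves $\gamma$ with $\iota(\lambda,\gamma)=0$. Let $M(\lambda)$ consist of the curves in $Z(\lambda)$ that have zero intersection with every curve in $Z(\lambda)$. Then $M(\lambda)$ is a nonempty multicurve. Indeed, it contains every closed leaf of $\lambda$, and every essential boundary curve of the subsurface filled by any other minimal component.

The map $M$ is equivariant. It is Borel, since it is determined by countably many closed conditions.

*Proof of Proposition 5.*

**Step 1: $\Gamma o$ is unbounded.** This step combines the Kobayashi–Luo argument recorded in [MM] with the maximum principle used in [KM].

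Suppose that $|g|\le r$ for all $g\in\Gamma$, where $r$ is an integer. Let $F$ be the closure of $\Gamma o$ in $\mathcal{PML}$. Taking subsequential limits of paths in the curve graph, we find for each $\lambda\in F$ a chain $o=\lambda_0,\dots,\lambda_r=\lambda$ with $\iota(\lambda_{j-1},\lambda_j)=0$. Since $o$ is not filling, (L2) shows that no point of $F$ is filling.

The compact set $F$ is mapped into itself by $\Gamma$. By the Markov–Kakutani theorem, it carries a probability measure $\nu$ with $\nu=\sum_g\mu(g)\,g_*\nu$. The measure $\pi=M_*\nu$ on the countable set of multicurves then satisfies
$$\pi(\alpha)=\sum_g\mu(g)\,\pi(g^{-1}\alpha).$$
Let $E$ be the finite nonempty set of multicurves of maximal mass. The equation forces $g^{-1}E\subset E$, hence $gE=E$, for every $g\in\operatorname{supp}\mu$. So $H$ preserves a finite nonempty set of curves. This is impossible because $H$ contains a loxodromic.

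**Step 2: $\Gamma$ contains a loxodromic.** Corollary 2 with $a=b=g$ gives
$$\tau(g)\ge|g|-2(go\cdot g^{-1}o)_o-2\delta. \tag{8}$$
For sequences with $|x_k|,|y_k|\to\infty$, write $(x_k)\sim(y_k)$ if $(x_k\cdot y_k)_o\to\infty$. By (1), this is an equivalence relation. It is invariant under isometries, and sequences at bounded distance from each other are equivalent.

By Step 1, choose $a_k\in\Gamma$ with $|a_k|\to\infty$. Suppose $\Gamma$ contains no loxodromic. For $h\in\Gamma$, applying (8) to $ha_k$ and to $a_k$ gives
$$(ha_ko)\sim(a_k^{-1}h^{-1}o)\sim(a_k^{-1}o)\sim(a_ko).$$
Thus $\Gamma$, and therefore $H$, fixes the class of $(a_ko)$.

On the other hand, Lemma 3 with $N=3$ provides $s_1,s_2,s_3\in H$ such that every $x$ satisfies $d(x,s_ix)\ge2|x|$ for some $i$. For that $i$ we have $(x\cdot s_ix)_o\le|s_i|/2$. Taking $x=a_ko$ with $k$ large gives a contradiction.

**Step 3: $\Gamma$ contains two independent loxodromics.** Let $u\in\Gamma$ be loxodromic. The group $H$ does not preserve $\{u^+,u^-\}$, since otherwise the square of every loxodromic in $H$ would fix both points. So some $h\in\operatorname{supp}\mu$ does not preserve this pair. By (F2) applied to $u$ and $huh^{-1}$, we have $hu^+\ne u^-$.

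Put $v_k=hu^k\in\Gamma$. Then $v_ko\to hu^+$ and $v_k^{-1}o\to u^-$, so $(v_ko\cdot v_k^{-1}o)_o$ is bounded while $|v_k|\to\infty$. By (8), $v_k$ is loxodromic for large $k$. It does not preserve $\{u^+,u^-\}$, so by (F2) it is independent of $u$. ∎
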